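# Stable gap solitons in every band gap of quintic and cubic-quintic fractional nonlinear Schrödinger equations with a deep lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeng and Zeng computed gap solitons of the one-dimensional fractional nonlinear Schrödinger equation with a sinusoidal lattice. Their stable modes obeyed the anti-Vakhitov-Kolokolov criterion, and they left open whether a purely self-focusing quintic nonlinearity supports stable fundamental gap solitons. We prove that it does. For every Lévy index $1<\alpha\le2$ and every $n\geq1$, the $n$th finite gap of a sufficiently deep lattice contains a family of linearly stable solitons confined to one well. In the first gap they occupy a fraction of the gap that stays bounded below as the depth grows. The key step shows that the anharmonicity of the lattice removes every resonance between excitations of opposite energy, with no exceptional values of $\alpha$. We also obtain stable self-defocusing families, bistability under competing cubic-quintic terms, and an explicit instability interval at $\alpha=2$.

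## I. Introduction

The fractional Schrödinger equation was introduced by Laskin [1], and Longhi proposed an optical realization [2]. With a periodic potential and a nonlinearity it supports gap solitons [3]. For deep lattices and a self-defocusing cubic term, Liu, Malomed and Zeng found numerically that these modes are mostly stable and confined to one cell [4].

The self-focusing quintic term is more delicate, since it is critical for collapse at $\alpha=2$ and supercritical at $\alpha<2$. At $\alpha=2$, Abdullaev and Salerno found unstable gap-Townes solitons [5], and Alfimov, Konotop and Pacciani studied modes in the first gap and discussed their stability [6]. Zeng and Zeng [7] treated the fractional quintic and cubic-quintic models numerically. All their stable modes satisfied the anti-Vakhitov-Kolokolov (anti-VK) criterion $dP/db<0$ [8], where $P$ is the power and $b$ the propagation constant. All their self-focusing quintic gap solitons were unstable, and they posed the existence of stable fundamental ones as an open issue.

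The difficulty in a finite gap is that the lower bands carry negative energy. Their resonances with higher bands cause oscillatory instabilities, which can be very weak [9,10]. The relation between single-well solitons and Wannier functions is known [11], and the reduction to a discrete equation has been justified at $\alpha=2$ [12]. A one-band reduction, however, cannot see these resonances. For a single trap with ordinary diffraction, Zezyulin et al. observed that anharmonicity can remove them [13]. We know of no earlier proof of stability for self-focusing quintic solitons in a finite gap.

In this article we give such a proof for every gap and every $1<\alpha\le2$. Section II introduces the model. Section III treats the band spectrum, proves a general existence and stability theorem, and applies it to the quintic and cubic-quintic nonlinearities. Section IV concludes.

## II. Theoretical model

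The model of Ref. [7] is

$$
iE_z=\tfrac12(-\partial_x^2)^{\alpha/2}E+\left[V_0\sin^2x-\gamma|E|^2+\delta|E|^4\right]E,\qquad 1<\alpha\le2. \tag{1}
$$

A soliton is a solution $E=U(x)e^{ibz}$ with finite power $P=\int U^2dx$. Set

$$
h=(2V_0)^{-1/(2+\alpha)},\quad x=hy,\quad z=2h^\alpha t,\quad I=P/h,\quad U=\sqrt I\,u(y).
$$

With $\|\cdot\|$ denoting the $L^2$ norm, the stationary equation becomes

$$
Hu-g_3u^3-g_5u^5=\mu u,\qquad \|u\|=1,\qquad H=(-\partial_y^2)^{\alpha/2}+h^{-2}\sin^2hy, \tag{2}
$$

where $\mu=-2h^\alpha b$, $g_3=2h^\alpha\gamma I$ and $g_5=-2h^\alpha\delta I^2$.

Let $\mu_0(k)\le\mu_1(k)\le\cdots$ be the band functions of $H$. Band $n$ is the interval $[\mu_n^-,\mu_n^-+\beta_n]$, and the $n$th finite gap lies just below it. We put

$$
b_n=-\mu_n^-/(2h^\alpha),\qquad \varepsilon=\mu_n^--\mu=2h^\alpha(b-b_n).
$$

We call a soliton *fundamental* if it concentrates in one well. Under self-focusing, a soliton in a finite gap must change sign. Otherwise it would be the ground state of $H-g_3u^2-g_5u^4$, by the Perron-Frobenius theorem, and would lie below band 0.

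Small perturbations $\xi\in L^2\oplus L^2$ obey $i\xi_t=\mathcal H\xi$, where

$$
\mathcal H=J(H-\mu-M),\quad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
M=g_3u^2\begin{pmatrix}2&1\\1&2\end{pmatrix}+g_5u^4\begin{pmatrix}3&2\\2&3\end{pmatrix}. \tag{3}
$$

This flow conserves the Krein form $[\xi,\zeta]=\langle J\xi,\zeta\rangle$ and the energy $[\mathcal H\xi,\xi]$.

On a smooth family, put $\tilde u=u+2P\partial_Pu$. The phase mode $\xi_0=(u,-u)$ and the power mode $\xi_1=(\tilde u,\tilde u)$ satisfy

$$
\mathcal H\xi_0=0,\quad \mathcal H\xi_1=2P(\partial_P\mu)\xi_0,\quad [\xi_0,\xi_1]=2,\quad [\xi_i,\xi_i]=0.
$$

Their span therefore has the invariant complement $\mathcal N=\{\xi:[\xi_0,\xi]=[\xi_1,\xi]=0\}$.

We call the soliton *stable* if $e^{-it\mathcal H}$ is bounded on $\mathcal N$ uniformly in $t\in\mathbb R$. The full group then grows at most linearly, so the spectrum of $\mathcal H$ is real. This implies stability in the sense of Ref. [7].

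## III. Analytical results

### A. Band spectrum

As $h\to0$, a single well is described by $(-\partial_y^2)^{\alpha/2}+y^2$. Its Fourier transform is

$$
A=-\partial_p^2+W,\qquad W(p)=|p|^\alpha .
$$

Let $e_0<e_1<\cdots$ be the eigenvalues. Denote the real normalized eigenfunctions by $\varphi_j(y)$ and $\chi_j(p)$ in the two representations, and set $w_j=\int y^4\varphi_j^2\,dy$.

Call level $n$ *resonant* if $e_j+e_l=2e_n$ for some $j<n<l$. At $\alpha=2$ every level $n\ge1$ is resonant. The following lemma shows that the quartic term of the lattice splits every resonance.

**Lemma 1.** *Let $1<\alpha\le2$. If $j<n<l$ and $e_j+e_l=2e_n$, then $w_j+w_l>2w_n$.*

*Proof.* For a real solution of $A\chi=e\chi$ that decays at $+\infty$, define

$$
Q=\chi'^2+(e-W)\chi^2,\qquad\text{so that}\qquad Q'=-W'\chi^2,\quad Q(\infty)=0. \tag{4}
$$

*Step 1: moments.* Let $\langle\cdot\rangle$ be the average with weight $\chi_i^2$, and let $m_i=\langle W''\rangle>0$. Integration by parts gives the hypervirial identity $\langle f'''+4(e_i-W)f'-2W'f\rangle=0$. The choice $f=p$ yields $\langle W\rangle=2e_i/(2+\alpha)$. Since $w_i=\langle(W-e_i)^2\rangle$, the choice $f=pW$ then yields

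$$
(2+3\alpha)w_i=\frac{3\alpha^2}{2+\alpha}e_i^2+\frac{1+\alpha}{2}m_i. \tag{5}
$$

Multiply $(e_i-W)\chi_i^2\le Q$ by $W''$ and integrate over $p>0$. Using (4), $W'(0)=0$ and $WW''=(1-1/\alpha)W'^2$, we get

$$
e_im_i\le(2-1/\alpha)\langle W'^2\rangle=\alpha(2\alpha-1)\langle W^{2-2/\alpha}\rangle
\le\alpha(2\alpha-1)\frac{4-\alpha}{2+\alpha}\,e_i^{2-2/\alpha}.
$$

The last step uses Jensen's inequality and $a^r\le1-r(1-a)$, with $a=2/(2+\alpha)$ and $r=2-2/\alpha\in(0,1]$. Moreover,

$$
9\alpha-(1+\alpha)(2\alpha-1)(4-\alpha)=(2-\alpha)^2(2\alpha+1)\ge0.
$$

Hence $(1+\alpha)m_n\le9\alpha^2e_n^{1-2/\alpha}/(2+\alpha)$. With $\Delta=e_n-e_j=e_l-e_n$, Eq. (5) now gives

$$
(2+3\alpha)(w_j+w_l-2w_n)\ge\frac{6\alpha^2}{2+\alpha}\left(\Delta^2-\tfrac32e_n^{1-2/\alpha}\right). \tag{6}
$$

*Step 2: level spacing.* We use a Prüfer angle, as in Ref. [14], but need an explicit constant. For $e>0$, let $\chi$ be the decaying solution and put

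$$
\rho(p)=\frac{p-e^{1/\alpha}}{W(p)-e},\qquad p\ge0.
$$

Convexity of $W$ makes $\rho$ positive and decreasing. Also $1=\rho W'-\rho'(e-W)$. By (4),

$$
\int_0^\infty\chi^2\le-\int_0^\infty(\rho Q)'=e^{1/\alpha-1}Q(0). \tag{7}
$$

Define a continuous angle by $\tan\theta(e)=\chi'(0)/(\sqrt e\,\chi(0))$. The Wronskian identity $(\chi\partial_e\chi'-\chi'\partial_e\chi)(0)=\int_0^\infty\chi^2$ and (7) give

$$
\frac{d\theta}{de}=\frac{\sqrt e\int_0^\infty\chi^2}{Q(0)}-\frac{\chi(0)\chi'(0)}{2\sqrt e\,Q(0)}
\le e^{1/\alpha-1/2}+\frac1{4e}.
$$

The eigenvalues are exactly the points where $\chi(0)\chi'(0)=0$, and $d\theta/de>0$ there. Thus $\theta$ gains $\pi/2$ between consecutive eigenvalues. Integrating from $e_j$ to $e_l$ and using concavity of $e^{1/\alpha-1/2}$, we find

$$
\pi\le2\Delta\,e_n^{1/\alpha-1/2}+\tfrac14\ln(1+2\Delta/e_j). \tag{8}
$$

*Step 3: conclusion.* Take $g=\frac12\max(-1,\min(p,1))$. The inequality $-\partial_p^2\ge g'-g^2$ shows that $e_0\ge1/2$.

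Suppose that $\Delta^2\le\frac32e_n^{1-2/\alpha}$. Then $\Delta\le\sqrt3$, and the right side of (8) is at most $\sqrt6+\frac14\ln8<3$. This is a contradiction, so the right side of (6) is positive. ∎

For the first excited level, fractional diffraction removes the resonance altogether.

**Lemma 2.** *If $1<\alpha<2$, then $e_0+e_2<2e_1<e_0+e_3$. In particular, level 1 is nonresonant.*

*Proof.* We work on $p>0$, with $\chi_0,\chi_1>0$. We first show that $v=-\chi_0'/\chi_0$ is concave, by an argument in the spirit of Ref. [15].

By (4), $v'=\chi_0^{-2}\int_p^\infty W'\chi_0^2>0$. Therefore

$$
\chi_0(r)\le\chi_0(p)\exp[-v(1)(r-p)]\qquad(r\ge p\ge1), \tag{9}
$$

and so $v'\le C(1+p)$. Differentiating $v'=v^2-W+e_0$, we find that $q=v''$ satisfies

$$
q(0)=0,\qquad(\chi_0^2q')'=\chi_0^2(6v'q-W'''),\qquad W'''<0.
$$

If $q$ were positive somewhere, there would be a point with $q>0$ and $q'>0$. Beyond it $\chi_0^2q'$ would increase, so $q'$ would grow at least exponentially. This contradicts the bound on $v'$. Hence $v'$ is nonincreasing.

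Next put $f=\chi_1/\chi_0$ and $\Lambda=e_1-e_0$. Then

$$
-(\chi_0^2f')'=\Lambda\chi_0^2f,\qquad \chi_0^2f'=\Lambda\int_p^\infty\chi_0\chi_1>0. \tag{10}
$$

By (9), $f'\le Cf$ for large $p$. Thus $f$ and $f'$ grow at most exponentially, while $\chi_0$ decays faster than any exponential. This justifies the integrations below.

The function $\chi_0^2f''$ vanishes at $0$ and at infinity. Its derivative, $(2v'-\Lambda)\chi_0^2f'$, can change sign only from plus to minus. Hence $f''\ge0$. Also $f''\not\equiv0$, since otherwise $v'$ would be constant and $W$ quadratic.

So $f^2$ and $f'^2$ both increase with $|p|$ and are nonconstant. Chebyshev's integral inequality, with weight $\chi_0^2$ on $\mathbb R$, gives $\langle f^2f'^2\rangle>\langle f^2\rangle\langle f'^2\rangle=\Lambda$. Testing (10) with $f^3$ gives $3\langle f^2f'^2\rangle=\Lambda\langle f^4\rangle$. Therefore $\langle f^4\rangle>3$.

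The trial function $(f^2-1)\chi_0$ is orthogonal to $\chi_0$ and $\chi_1$, so

$$
e_2-e_0\le\frac{4\langle f^2f'^2\rangle}{\langle f^4\rangle-1}
=\frac{4\Lambda}{3}\,\frac{\langle f^4\rangle}{\langle f^4\rangle-1}<2\Lambda.
$$

This is the first inequality.

For the second we use Hall's envelope method [16]. Let $a_j$ be the eigenvalues of $-\partial_p^2+|p|$. They are given by the zeros of $\mathrm{Ai}'$ and $\mathrm{Ai}$, with $a_0=1.018\ldots$ and $a_3=4.087\ldots$. Optimizing the tangent bound $W\ge\alpha r^{\alpha-1}|p|-(\alpha-1)r^\alpha$ over $r>0$ gives

$$
e_j\ge F(a_j),\qquad F(a)=\left(1+\frac\alpha2\right)\left(\frac{8a^3}{27\alpha}\right)^{\alpha/(\alpha+2)}.
$$

The first odd Hermite function, scaled to second moment $r^2$, gives $e_1\le9/(4r^2)+r^\alpha$. The minimum over $r$ is $F((243/16)^{1/3})<F(5/2)$. Since $F$ is increasing and convex, and $a_0+a_3>5$, we obtain $e_0+e_3>2e_1$. ∎

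We now return to the lattice. Let $\Pi_j$ project onto the spectral subspace $X_j$ of band $j$, and put $\psi_j=\Pi_j\varphi_j/\|\Pi_j\varphi_j\|$. Because $\alpha>1$, the norm $\|v\|_*=\|(H+1)^{1/2}v\|$ controls the $H^{\alpha/2}$ and $L^\infty$ norms uniformly in $h$.

**Lemma 3.** *For fixed $j$ and $h\to0$, uniformly in $k$,*

$$
\mu_j(k)=e_j-\tfrac13h^2w_j+O(h^{1+\alpha}). \tag{11}
$$

*Moreover $\|\psi_j-\varphi_j\|_*\to0$, and every bounded function $f$ that vanishes at infinity satisfies*

$$
\big\|f\,(\Pi_j-|\psi_j\rangle\langle\psi_j|)\big\|\to0. \tag{12}
$$

*Proof.* For $\alpha<2$, the equation for $\chi_j$ gives $\chi_j^{(4)}=O(|p|^{\alpha-2})$ and $\chi_j^{(5)}=O(|p|^{\alpha-3})$ near zero. Split the Fourier integral of $\chi_j^{(4)}$ at $|p|=1/|y|$ and integrate by parts in the outer region. The result is $|\varphi_j|\le C(1+|y|)^{-3-\alpha}$, which also holds at $\alpha=2$.

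The residual $r=(H-e_j)\varphi_j=(h^{-2}\sin^2hy-y^2)\varphi_j$ obeys $|r|\le\min(y^2,h^2y^4)|\varphi_j|$. The minimum is at most $h^{3/2}|y|^{7/2}$. Together with Taylor's formula, this gives

$$
|r|\le C(1+|y|)^{-1-\alpha},\qquad\|r\|^2=O(h^3),\qquad\langle\varphi_j,r\rangle=-\tfrac13h^2w_j+O(h^4).
$$

Form the Bloch sum $\Phi=\sum_me^{i\pi km}\varphi_j(y-\pi m/h)$. Overlaps of $\varphi_j$ or $r$ with translates of either by $m\neq0$ periods are $O((h/|m|)^{1+\alpha})$. So, over one period,

$$
\begin{gathered}
\|\Phi\|^2=1+O(h^{1+\alpha}),\qquad\|(H-e_j)\Phi\|^2=O(h^{1+\alpha}),\\
\langle\Phi,(H-e_j)\Phi\rangle=-\tfrac13h^2w_j+O(h^{1+\alpha}).
\end{gathered} \tag{13}
$$

There is thus a Bloch eigenvalue near each $e_i$, and $\limsup\mu_j(k)\le e_j$.

For the reverse bound, note that in Fourier variables the Bloch operator is the three-point finite-difference version of $A$ on the grid $h(k+2\mathbb Z)$. Take any sequence $h\to0$, with $k$ arbitrary. The piecewise linear interpolants of the first $j+1$ normalized eigenvectors are bounded in $H^1\cap L^2(W\,dp)$. A subsequence converges in $L^2$ to an orthonormal set. Lower semicontinuity and the min-max principle give $\liminf\mu_j(k)\ge e_j$.

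Hence $\mu_j(k)$ is the only Bloch eigenvalue near $e_j$. By (13), the other eigenvectors contribute $O(h^{1+\alpha})$ to both $\|\Phi\|^2$ and $\langle\Phi,(H-e_j)\Phi\rangle$. This proves (11). The same spectral separation gives $\|(1-\Pi_j)\varphi_j\|_*\le C\|r\|\to0$.

Finally, take unit vectors $v_h\in X_j$ orthogonal to $\psi_j$, and hence to $\varphi_j$. They are bounded in $\|\cdot\|_*$, and $\|(H-e_j)v_h\|\to0$. Any weak limit $v$ lies in $H^{\alpha/2}$, has $yv\in L^2$ by Fatou's lemma, and solves the single-well equation with eigenvalue $e_j$. Being orthogonal to $\varphi_j$, it vanishes. Local compactness gives $\|fv_h\|\to0$, which is (12). ∎

Fix $n$, and set $d=h^2$ if level $n$ is resonant and $d=1$ otherwise. Since $h^{1+\alpha}=o(h^2)$, Lemmas 1 and 3 imply, for small $h$,

$$
\beta_n=O(h^{1+\alpha})=o(d),\qquad|\mu_j(k)+\mu_l(k')-2\mu_n^-|\ge c_0d\quad(j<n<l), \tag{14}
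$$

with $c_0>0$. Only finitely many $l$ need to be checked, because the bands are ordered and $e_l\to\infty$.

### B. Existence and stability of gap solitons

Define

$$
c_q=\int\varphi_n^q\,dy,\qquad\eta=|g_3|+|g_5|,\qquad\sigma=c_4g_3+c_6g_5.
$$

Here $\eta$ measures the size of the nonlinearity and $\sigma$ its net focusing effect.

**Theorem 1.** *Fix $1<\alpha\le2$, $n\ge0$ and $\kappa>0$. There is $c>0$ such that, whenever*

$$
h<c,\qquad\beta_n<c\eta,\qquad\eta<cd,\qquad|\sigma|>\kappa\eta, \tag{15}
$$

*Eq. (2) has a stable real solution. It depends smoothly on $P$ and satisfies*

$$
\|u-\varphi_n\|_*=o(1),\qquad\varepsilon=\sigma+o(\eta),\qquad P\partial_P\varepsilon=c_4g_3+2c_6g_5+o(\eta). \tag{16}
$$

*The errors are uniform as $c\to0$. The soliton lies in the gap below band $n$ if $\sigma>0$, and in the gap above it if $\sigma<0$.*

By (14), the range of $\eta$ in (15) is nonempty for all sufficiently deep lattices.

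*Proof.* Write $B=H-\mu_n^-$, and drop the index $n$ from $\Pi$, $X$, $\varphi$ and $\psi$.

*Step 1: existence.* We continue from uncoupled wells, following the anti-continuum idea [17]. Put $N(u)=(g_3u^3+g_5u^5)/\eta$ and $\varepsilon=\eta s$. Split the real function $u$ as $u_1+u_2\in X\oplus X^\perp$. Equation (2) becomes

$$
\begin{aligned}
(s+B/\eta)u_1-\Pi N(u)&=0,\\
u_2-\eta(B+\eta s)^{-1}(1-\Pi)N(u)&=0,\\
(\|u\|^2-1)/2&=0.
\end{aligned} \tag{17}
$$

On $X$ we have $\|B/\eta\|<c$. On $X^\perp$ the resolvent is uniformly bounded from $L^2$ to the norm $\|\cdot\|_*$. In this norm, the left side of (17) therefore has uniformly bounded second derivatives on bounded sets.

At $(u_1,u_2,s)=(\psi,0,\sigma/\eta)$, the adjoint of (12) shows that the left side is $o(1)$. It also shows that the derivative there is within $o(1)$ of

$$
(v_1,v_2,a)\mapsto\Big(\frac\sigma\eta v_1+\big[a-\langle\varphi,N'(\varphi)(v_1+v_2)\rangle\big]\psi,\ v_2,\ \langle\psi,v_1\rangle\Big). \tag{18}
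$$

This map has a uniformly bounded inverse. The last two components determine $v_2$ and $\langle\psi,v_1\rangle$. Since $|\sigma|/\eta>\kappa$, the first then determines $a$ and the rest of $v_1$.

The contraction principle gives a locally unique smooth solution, with the first two estimates in (16). Now apply $P\partial_P$ to (17), keeping the scale factor $\eta$ fixed. Inverting (18) gives the third estimate and $P\partial_Pu=o(1)$. In particular $\tilde u=\psi+o(1)$.

This step used only $\eta<c$ in place of $\eta<cd$.

*Step 2: separation of the bands.* Write $\mathcal H=\mathcal H_0+K$, where $\mathcal H_0=JB$ is self-adjoint and $K=J(\varepsilon-M)=O(\eta)$. Consider the blocks

$$
\mathcal X_0=X\oplus X,\qquad\mathcal X_1=X^\perp\oplus0,\qquad\mathcal X_2=0\oplus X^\perp.
$$

By (11) and (14), the spectra of $\mathcal H_0$ on these blocks are mutually separated by at least $c_0d$, after decreasing $c_0$ if necessary.

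We use the solution of the commutator equation due to Bhatia, Davis and McIntosh [18]. Choose $f$ with $\|f\|_{L^1}\le C/d$ and $\int f(t)e^{it\omega}dt=1/\omega$ for $|\omega|\ge c_0d$. For a bounded off-diagonal operator $G$, put

$$
\Gamma(G)=\int f(t)\,e^{it\mathcal H_0}Ge^{-it\mathcal H_0}dt.
$$

Then $\Gamma(G)$ is off-diagonal, preserves the domain of $\mathcal H_0$, and satisfies $\mathcal H_0\Gamma(G)-\Gamma(G)\mathcal H_0=G$. For unbounded $\mathcal H_0$ this follows by spectral truncation.

Let $\mathcal D$ denote the block-diagonal part. For $\eta/d$ small, the equation

$$
Y=\Gamma\big((1+Y)Z-K-KY\big),\qquad Z=\mathcal D(K+KY),
$$

is a contraction on the unit ball of off-diagonal operators. Its solution satisfies

$$
\mathcal H(1+Y)=(1+Y)(\mathcal H_0+Z),\qquad Y=O(\eta/d),\qquad Z=\mathcal D(K)+o(\eta). \tag{19}
$$

The operator $Y$ is also small in the graph norm, since its commutator with $\mathcal H_0$ is $O(\eta)$. Hence the whole space is the direct sum of the invariant subspaces $\mathcal Y_i=(1+Y)\mathcal X_i$.

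*Step 3: stability.* On $\mathcal Y_1$ and $\mathcal Y_2$, the conserved Krein form equals $\pm(1+o(1))\|\xi\|^2$. The flow is therefore bounded there.

On these two subspaces $\mathcal H$ is invertible. Since $\mathcal H^2\xi_0=\mathcal H^2\xi_1=0$, both subspaces lie in $\mathcal N$. It remains to treat $\mathcal Y_0\cap\mathcal N$.

Let $\xi=(1+Y)\zeta\in\mathcal N$ with $\zeta\in\mathcal X_0$. Since $\|\mathcal H_0\zeta\|\le\beta_n\|\zeta\|$, Eq. (19) gives

$$
[\mathcal H\xi,\xi]=\varepsilon\|\zeta\|^2-\langle M\zeta,\zeta\rangle+o(\eta)\|\zeta\|^2.
$$

Both $u$ and $\tilde u$ equal $\psi+o(1)$. The two conditions defining $\mathcal N$ thus make the overlap of each component of $\zeta$ with $\psi$ of size $o(1)\|\zeta\|$. By (12), $\|M\zeta\|=o(\eta)\|\zeta\|$. Consequently

$$
[\mathcal H\xi,\xi]=(\sigma+o(\eta))\|\xi\|^2.
$$

This conserved form is definite, so the flow is bounded on $\mathcal Y_0\cap\mathcal N$. All the bounds are uniform under (15). ∎

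The theorem also controls the nonlinear propagation. An input within a small $H^{\alpha/2}$ distance $r$ of one of these solitons stays within $Cr$ of it, up to a phase, for $|z|\le1/(Cr)$. The constant $C$ depends on the soliton.

To prove this, pass to the nearby soliton with the same power as the input. Write the rescaled field as $e^{-i\mu t+i\vartheta(t)}(u+v)$, and fix $\vartheta$ by $\mathrm{Im}\langle\tilde u,v\rangle=0$. Power conservation gives $\mathrm{Re}\langle u,v\rangle=O(\|v\|^2)$, so $(v,\bar v)$ is quadratically close to $\mathcal N$. Differentiating the constraint gives $\dot\vartheta=O(\|v\|_*^2)$. The linear bound on $\mathcal N$ extends to the graph norm, and by interpolation to $\|\cdot\|_*$. Duhamel's formula yields $\|v(t)\|_*\le Cr+C\,|\int_0^t\|v\|_*^2|$, and the claim follows by continuity.

### C. Gap solitons in quintic nonlinearity

We can now answer the question of Ref. [7].

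**Theorem 2.** *Let $\gamma=0$, $\delta=-1$, $1<\alpha\le2$ and $n\ge1$. There is $C=C(\alpha,n)$ such that, for all sufficiently large $V_0$, the $n$th finite gap contains a stable fundamental soliton at every $b$ with*

$$
CV_0^{-1/(2+\alpha)}\le b-b_n\le C^{-1}V_0^{-(2-\alpha)/(2+\alpha)}. \tag{20}
$$

*Along this family $dP/db>0$. If level $n$ is nonresonant, the upper bound improves to $C^{-1}V_0^{\alpha/(2+\alpha)}$, a fixed fraction of the gap width. This holds for $n=1$ and every $1<\alpha<2$.*

*For $\delta=+1$ and $n\ge0$, the same statements hold in the $(n+1)$th gap, with $b_n-b$ in place of $b-b_n$ and with $dP/db<0$.*

*Proof.* Here $\sigma=-\delta c_6\eta$. By (14), Theorem 1 applies for $C'h^{1+\alpha}<\eta<cd$. By (16), $\varepsilon=(1+o(1))\sigma$ and $P\partial_P\varepsilon=(2+o(1))\sigma$. So $b-b_n=\varepsilon/(2h^\alpha)$ sweeps the stated interval monotonically. The width of the $n$th gap in $b$ is asymptotic to $(e_n-e_{n-1})/(2h^\alpha)$. Lemma 2 gives the assertion for $n=1$. ∎

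At $\alpha=2$ level 1 is resonant, but the resonance can be resolved explicitly. Put

$$
\nu=\frac{\sigma}{2h^2},\qquad\nu_\pm=\tfrac54(-3\pm2\sqrt2).
$$

Step 1 above constructs the soliton for $h<c$, $\beta_1<c\eta$ and $\eta<c$, with $b-b_1=(1+o(1))\nu$.

**Theorem 3.** *Let $\alpha=2$, $n=1$, $\gamma=0$ and $\tau>0$. For sufficiently small $c$, these solitons have the following properties.*

*(i) If $\nu>0$ (self-focusing) and $\nu$ is at distance at least $\tau$ from $\{1/4,\,9/14,\,7/6\}$, the soliton is stable.*

*(ii) If $\nu_-+\tau\le\nu\le\nu_+-\tau$ (self-defocusing), it has an oscillatory instability, although $dP/db<0$. The growth rate in $z$ is $\frac15\sqrt{(\nu_+-\nu)(\nu-\nu_-)}+o(1)$.*

*Proof.* Repeat Step 2 with five blocks: $X_1\oplus X_1$, $X_2\oplus X_0$, $X_0\oplus X_2$, and the remaining bands in each of the two components. Their spectra are separated by at least 1, so (19) holds with $Y=O(\eta)$. Step 3 handles the first block and the last two. The second and third are related by the symmetry $\mathcal H\to-\mathcal H$ that swaps the components. It suffices to study $X_2\oplus X_0$.

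Now $e_j=2j+1$ and $w_j=\frac34(2j^2+2j+1)$. Gaussian integration gives

$$
\frac1{c_6}\int\varphi_1^4\,\big(\varphi_2^2,\ \varphi_0\varphi_2,\ \varphi_0^2\big)\,dy=\Big(\frac7{15},\ \frac{\sqrt2}5,\ \frac35\Big).
$$

By (11) and (12), on this block

$$
\mathcal H_0+Z=2-\tfrac32h^2+2h^2\big[G+o(1+|\nu|)\big].
$$

On the span of $(\psi_2,0)$ and $(0,\psi_0)$,

$$
G=\frac\nu5-J\begin{pmatrix}\frac35\nu+\frac14&\frac{2\sqrt2}5\nu\\[2pt]\frac{2\sqrt2}5\nu&\frac35\nu+\frac14\end{pmatrix}, \tag{21}
$$

while $G=(\nu-\frac14)J$ on its orthogonal complement. The eigenvalues of (21) are

$$
\omega_\pm=\tfrac15\Big(\nu\pm\sqrt{(\nu-\nu_+)(\nu-\nu_-)}\Big).
$$

In case (ii) they are nonreal and isolated. They persist under the small error, which proves the claim.

In case (i), the symmetric matrix in (21) is positive definite with uniformly bounded condition number. So $G$ is uniformly diagonalizable, with uniformly definite eigenvectors. The frequencies of positive Krein sign are $\nu-\frac14$ and $\omega_-$. Those of negative sign are $\frac14-\nu$ and $\omega_+$.

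For $\nu\ge0$ these two sets meet only at $\nu=1/4$, $9/14$ and $7/6$. After division by $\nu$, they tend to $\{1,0\}$ and $\{-1,2/5\}$ as $\nu\to\infty$. Their distance is therefore at least $c_\tau(1+\nu)$. The two corresponding Riesz projections change by $o(1)$, so the Krein form remains definite on each invariant subspace. The flow is bounded. ∎

Theorems 2 and 3 show that stable self-focusing quintic solitons occupy a fixed fraction of the first gap for every $1<\alpha\le2$. Part (ii) shows that the scale $d=h^2$ in Theorem 1 cannot be enlarged in general. For any fixed $\alpha<2$, by contrast, Theorem 2 makes the same self-defocusing family stable over that range of $b-b_1$ in a deep lattice.

### D. Gap solitons in cubic-quintic nonlinearity

For competing terms, $\gamma,\delta>0$, define

$$
I_*=\frac{\gamma c_4}{2\delta c_6},\qquad\nu_*=\frac{\gamma^2c_4^2}{4\delta c_6}.
$$

**Theorem 4.** *Let level $n\ge1$ be nonresonant, for example $n=1$ with $1<\alpha<2$. Fix $\gamma,\delta>0$ and $0<\nu<\nu_*$. For all sufficiently large $V_0$, the $n$th finite gap contains two stable fundamental solitons with the same $b=b_n+\nu$. Their powers are*

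$$
P_\pm=hI_*\Big(1\pm\sqrt{1-\nu/\nu_*}+o(1)\Big).
$$

*The slope $dP/db$ is positive at $P_-$ and negative at $P_+$. The two are joined by a smooth arc of stable solitons.*

*Proof.* Let $I$ range over a compact interval in $(0,2I_*)$. Then $\eta$ is of order $h^\alpha$, the ratio $\sigma/\eta$ is bounded below, $\beta_n/\eta=O(h)$ and $d=1$. So Theorem 1 applies on the whole interval for small $h$. By (16),

$$
b-b_n\to\gamma c_4I-\delta c_6I^2=\nu_*\big[1-(1-I/I_*)^2\big]
$$

in $C^1$. Choose the interval to contain, in its interior, both points where this parabola equals $\nu$. They are simple roots with opposite slopes, so they persist. ∎

Cubic-quintic bistability was found numerically for ordinary diffraction in a Kronig-Penney lattice [19]. Theorem 4 proves it inside a finite gap of the fractional model.

## IV. Conclusion

A purely self-focusing quintic nonlinearity supports linearly stable single-well solitons in any prescribed finite gap of Eq. (1), for every $1<\alpha\le2$, once the lattice is deep enough. The bandwidth is $O(h^{1+\alpha})$, while resonances between excitations of opposite energy are detuned by at least a constant times $h^2$. Stable solitons exist between these two scales. The anti-VK criterion is not necessary for stability in these models (Theorems 2 and 4), and it is not sufficient (Theorem 3).

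The required depth depends on $\alpha$ and $n$ and has not been made explicit. The results therefore do not decide the particular case $V_0=6$, $\alpha=1.3$ computed in Ref. [7]. Two-well dipole states and nonlinear stability over infinite distances are also not treated here.

## References

[1] N. Laskin, Phys. Rev. E **66**, 056108 (2002).

[2] S. Longhi, Opt. Lett. **40**, 1117 (2015).

[3] C. Huang and L. Dong, Opt. Lett. **41**, 5636 (2016).

[4] X. Liu, B. A. Malomed and J. Zeng, Localized modes in nonlinear fractional systems with deep lattices, arXiv:2201.01038.

[5] F. Kh. Abdullaev and M. Salerno, Phys. Rev. A **72**, 033617 (2005).

[6] G. L. Alfimov, V. V. Konotop and P. Pacciani, Stationary localized modes in the quintic nonlinear Schrödinger equation with a periodic potential, arXiv:nlin/0605035.

[7] L. Zeng and J. Zeng, Nonlinear Dyn. **98**, 985 (2019); arXiv:1909.10950.

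[8] H. Sakaguchi and B. A. Malomed, Phys. Rev. A **81**, 013624 (2010).

[9] D. E. Pelinovsky, A. A. Sukhorukov and Y. S. Kivshar, Phys. Rev. E **70**, 036618 (2004).

[10] P. P. Kizin, D. A. Zezyulin and G. L. Alfimov, Oscillatory instabilities of gap solitons in a repulsive Bose-Einstein condensate, arXiv:1604.01953.

[11] Y. Zhang, Z. Liang and B. Wu, Gap solitons and Bloch waves in nonlinear periodic systems, arXiv:0904.4417.

[12] D. Pelinovsky, G. Schneider and R. S. MacKay, Commun. Math. Phys. **284**, 803 (2008).

[13] D. A. Zezyulin, G. L. Alfimov, V. V. Konotop and V. M. Pérez-García, Stability of excited states of a Bose-Einstein condensate in an anharmonic trap, arXiv:0804.4592.

[14] L. Hillairet and J. L. Marzuola, Eigenvalue spacing for 1D singular Schrödinger operators, arXiv:2203.04919.

[15] R. S. Ellis, J. L. Monroe and C. M. Newman, Commun. Math. Phys. **46**, 167 (1976).

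[16] R. L. Hall, Phys. Rev. A **39**, 5500 (1989).

[17] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[18] R. Bhatia, C. Davis and A. McIntosh, Linear Algebra Appl. **52/53**, 45 (1983).

[19] I. M. Merhasin, B. V. Gisin, R. Driben and B. A. Malomed, Phys. Rev. E **71**, 016613 (2005).
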